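# Proximal Identification of Population Causal Effects without Proxy Exclusion Restrictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Proximal methods identify causal effects from two proxies of a latent variable. They rest on three exclusion restrictions: given the latent variable, the proxies are independent, one is unrelated to treatment uptake, and the other is unrelated to the outcome. We show that all three can be dropped at once. The excluded associations may have unknown form and size, provided that they do not interact with the latent variable or with each other. If the latent variable has a finite, unknown number of classes and the proxies are sufficiently rich, the population average treatment effect (ATE) is identified. This holds both for a binary instrument under noncompliance and for observational data with unmeasured confounding. The model is maximal, in that admitting any further interaction destroys identification. For continuous latent variables, we give conditions under which one exclusion restriction suffices. For categorical proxies, we construct a root-$n$ asymptotically normal estimator.

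## 1 Introduction

A binary instrument identifies the average effect among compliers (Imbens and Angrist, 1994). This differs from the ATE when a latent factor $U$ drives both compliance and the gain from treatment. Yao and Yin (2026) recover the ATE using two proxies $Z$ and $W$ of $U$. They assume that, given $U$, the proxies are independent and predict neither compliance nor the gain, and they list the difficulty of verifying such conditions as the first limitation of their approach. Their application illustrates the concern. Its proxies are turnout in two successive elections, and voting in one election may directly affect voting in the next.

The same concern applies throughout proximal causal inference (Miao et al., 2018; Shi et al., 2020; Cui et al., 2024), and existing relaxations retain some valid proxies. Yu et al. (2025) allow invalid treatment proxies, which enter their bridge equation additively, but require a valid outcome proxy and at least one valid treatment proxy. The single-proxy methods of Park et al. (2024) and Vollmer et al. (2026) impose an exclusion restriction on the remaining proxy. Tensor methods need three conditionally independent views (Kruskal, 1977; Allman et al., 2009; Saha et al., 2026). Latent class models with direct associations go back to Hagenaars (1988), and Stanghellini and Vantaggi (2013) study local identification from the edges missing in a graph.

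We ask whether any valid proxy is needed. In our model $Z$ may affect $W$, both proxies may predict compliance, and both may modify the treatment effect. Only interactions are restricted. To our knowledge, this is the first nonparametric proximal identification result that imposes none of the three exclusion restrictions.

The argument starts from the odds of compliance, which are ratios of linear forms in an unobserved vector. Recovering such forms from their ratios is the projective reconstruction problem of computer vision (Hartley and Schaffalitzky, 2009; Nasihatkon et al., 2014; Ito et al., 2017). We borrow its determinantal relations, and Lemma A.3 is an explicit case of its reconstruction theorem. That theorem does not apply directly, because an invalid proxy multiplies each observed point by its own unknown factor. Our main technical step, Lemma A.2, identifies these factors.

We make four contributions. First, we identify the ATE and the number of latent classes under explicit rank conditions, and obtain generic identification when the proxies have finitely many levels. Second, we prove that no hierarchical enlargement of the model is identified. Third, for a general latent variable, we show that nonuniqueness of bridge functions can identify violations of the exclusion restrictions. Fourth, we provide root-$n$ inference. The identification results also hold without an instrument.

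## 2 Problem Setup

### 2.1 Notation and estimand

We observe independent copies of $O=(Y,A,R,Z,W,X)$, with outcome $Y$, binary treatment $A$, binary instrument $R$, proxies $Z,W$, and covariates $X$. Write $A(r)$ and $Y(a)$ for the potential treatments and outcomes, and set
$$
C=A(1)-A(0),\qquad \Delta=Y(1)-Y(0),\qquad \theta_0=E(\Delta).
$$
Let $\pi_0(X)=P(R=1\mid X)$ and $\rho_0=R/\pi_0(X)-(1-R)/\{1-\pi_0(X)\}$. All variables take values in standard Borel spaces.

A *structure* is a joint law of the observed, potential and latent variables. A parameter is *identified* if it agrees across all structures that satisfy the assumptions and give the same law of $O$. A *form* is a homogeneous polynomial.

### 2.2 Identifying assumptions

**Assumption 1 (Valid instrument).** We have $A=A(R)$, $Y=Y(A)$, $A(1)\ge A(0)$, and
$$
R\perp\!\!\!\perp\{Y(0),Y(1),A(0),A(1),U,Z,W\}\mid X .
$$
The propensity $\pi_0$ is bounded away from zero and one, and $Y(0),Y(1)$ are square-integrable.

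Since $Y\{A(1)\}-Y\{A(0)\}=C\Delta$, Assumption 1 gives
$$
E(\rho_0A\mid Z,W,X)=E(C\mid Z,W,X),\qquad E(\rho_0Y\mid Z,W,X)=E(C\Delta\mid Z,W,X). \tag{1}
$$
Until Section 4 we condition on $X$ and suppress it, so every unknown function may depend freely on $X$. Put $\ell_c(z,w)=E(\Delta\mid C=c,Z=z,W=w)$. By (1), the law of $(C,Z,W)$ and the complier effect $\ell_1$ are identified. Because $\theta_0=E\{\ell_C(Z,W)\}$, it remains to identify the noncomplier effect $\ell_0$.

**Assumption 2 (No three-way interaction involving $W$).** With respect to a product of $\sigma$-finite measures, $(U,Z,W,C)$ has density
$$
p(u,z,w,c)=\alpha(u,z,c)\,\beta(u,w)\,\gamma(z,w)\,h(w)^c, \tag{2}
$$
where $\alpha,\beta,\gamma,h$ are unknown positive functions.

The law of $(U,Z,C)$ is unrestricted apart from positivity. The factor $\gamma$ allows a direct association between the proxies, and $h$ allows one between $W$ and compliance. For categorical $W$, (2) is a multinomial logit model with main effects of $U$, $Z$ and $C$. It also covers $W=b_U+f(Z)+\delta C+\varepsilon$ with independent standard normal $\varepsilon$. Selecting the sample on $(Z,W)$ with positive probabilities preserves (2), since it changes only $\gamma$.

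**Assumption 3 (Additive effect modification).** For unknown functions $\tau$ and $e$,
$$
E(\Delta\mid C,U,Z,W)=\tau(U,W)+e(Z). \tag{3}
$$

The three exclusion restrictions are $\gamma\equiv1$, $h\equiv1$ and $e\equiv0$. Yao and Yin (2026) impose all three, and also exclude $Z$ from compliance and $W$ from $\tau$.

For finite $U$, write $\alpha_{zc}=\{\alpha(u,z,c)\}_u$ and $\beta_w=\{\beta(u,w)\}_u$.

**Assumption 4 (Proxy relevance).** The latent variable has $K$ classes, with $2\le K<\infty$.

(i) $Z$ is not concentrated on fewer than $2K-1$ points. For almost every choice of distinct values $z_1,\dots,z_K$, any $K$ of the $2K$ vectors $\alpha_{z_jc}$ are linearly independent.

(ii) $P\{F(\beta_W)=0\}=0$ for every nonzero form $F$ of degree $K$.

Part (i) is a Kruskal rank condition on the distributions of $U$ given $(Z,C,W)$. Part (ii) concerns a continuous proxy; categorical proxies are treated in Theorem 3.3. For $K=2$, part (ii) says that $\beta(2,W)/\beta(1,W)$ has no atoms. In the normal example, $\beta(u,w)\propto e^{b_uw}$. Part (ii) then holds if the sums of $K$ of the $b_u$, taken with repetition, are distinct, because a nonzero exponential sum has finitely many real zeros.

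## 3 Nonparametric Identification

### 3.1 Finitely many latent classes

Let $M_c(z,w)=\alpha_{zc}^\top\beta_w$ and $\sigma_w=\{\beta(u,w)\tau(u,w)\}_u$. Bayes' rule gives
$$
o(z,w):=\frac{P(C=1\mid z,w)}{P(C=0\mid z,w)}=h(w)\frac{M_1(z,w)}{M_0(z,w)},
\qquad
\ell_c(z,w)=\frac{\alpha_{zc}^\top\sigma_w}{M_c(z,w)}+e(z). \tag{4}
$$
The factor $\gamma$ has cancelled. With valid proxies, $M_c$ would be the identified density of $(Z,W,C)$. Here it is unknown, but it is needed only up to a *rescaling*
$$
M_c(z,w)\longmapsto \varphi^c f_z\,g_w\,M_c(z,w),\qquad \varphi,\ f_z,\ g_w\ne0. \tag{5}
$$

**Proposition 3.1 (Identification formula).** *Suppose that (4) holds, that $\beta_W$ is not confined to a proper subspace of $\mathbb R^K$, and that any $K$ of $\alpha_{z_01},\dots,\alpha_{z_K1}$ are linearly independent. The identities in $w$*
$$
\begin{gathered}
M_1(z_0,w)=\sum_{j=1}^K\chi_jM_1(z_j,w),\qquad M_0(z_0,w)=\sum_{j=1}^Kq_jM_1(z_j,w),\\
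\sum_{j=1}^K\chi_jM_1(z_j,w)\{\ell_1(z_j,w)-\ell_1(z_0,w)-d_j\}=0
\end{gathered} \tag{6}
$$
*have unique solutions $\chi,q,d\in\mathbb R^K$, and*
$$
\ell_0(z_0,w)=\sum_{j=1}^K\frac{q_jM_1(z_j,w)}{M_0(z_0,w)}\{\ell_1(z_j,w)-d_j\}. \tag{7}
$$
*The same is true after any rescaling (5).*

The vector $q$ acts as a compliance bridge, and $d_j=e(z_j)-e(z_0)$ removes the direct effect of $Z$. We show in Appendix A that the odds $o$ determine $M_c$ up to (5), which gives the main result.

**Theorem 3.2 (Identification without exclusion restrictions).** *Under Assumptions 1–4, with $K$ unknown, $K$, $\ell_0$ and $\theta_0$ are identified.*

The direct associations need not be small. The model also has observable implications. For example, when $K=2$, the projective point $[o(z_1,w):o(z_2,w):o(z_3,w)]$ stays on a plane curve of degree at most three as $w$ varies.

**Theorem 3.3 (Categorical proxies).** *Let $K\ge2$ be given. Suppose that $Z$ has $k_Z\ge2K-1$ levels and $W$ has $k_W\ge3K^2-4K+2$ levels. For every $\alpha$ satisfying Assumption 4(i), Lebesgue-almost every $\beta$, and all $\gamma,h,\tau,e$, the ATE is identified among all $K$-class structures satisfying Assumptions 1–3 and 4(i).*

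Thus three levels of $Z$ and six of $W$ suffice for a binary latent variable.

The next result shows that every remaining restriction in (2) and (3) is needed.

**Proposition 3.4 (Maximality).** *There is a structure satisfying Assumptions 1–4 with the following property. Enlarge the model by any one of*

*(a) a factor in (2) depending on $(u,z,w)$, on $(u,c,w)$, or on $(z,c,w)$;*

*(b) a summand in (3) depending on $C$, on $(Z,W)$, or on $(U,Z)$.*

*Then arbitrarily small perturbations within the enlarged model change $\theta_0$ and preserve the law of $O$.*

Every strictly larger hierarchical model for the log density and the mean effect contains one of these six terms.

### 3.2 General latent variables

Now let $U$ be arbitrary. Let $Q$ be the measure with density $\alpha\beta$, so that $dP=\gamma h^C\,dQ$ and $W\perp\!\!\!\perp(Z,C)\mid U$ under $Q$. Define the closed subspaces
$$
\mathcal K=\{k\in L_2(P_Z):E_Q[Ck(Z)\mid U]=0\},\qquad
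\mathcal L=\{l\in L_2(P_W):E_Q[l(W)\mid U]=0\}.
$$
Call a subspace *irreducible* if the only bounded functions that multiply it into itself are constants.

**Assumption 5 (Completeness, irreducibility and bridge existence).** The functions $\log\gamma$, $\log h$ and $e$ are bounded, and the following hold.

(i) For integrable $g(U)$, each of $E_Q(g\mid W)=0$, $E_Q(Cg\mid Z)=0$ and $E_Q\{(1-C)g\mid Z\}=0$ implies $g=0$.

(ii) $\mathcal K$ and $\mathcal L$ are irreducible.

(iii) Some $q\in L_2(P_{Z,W})$, with $q(\cdot,w)\in L_1(P_Z)$ for almost every $w$, satisfies $E\{Cq(Z,W)\mid U,W\}=1$.

Parts (i) and (iii) are completeness and bridge conditions. The spaces in (ii) describe the nonuniqueness of bridges, which is usually an obstacle to inference (Bennett et al., 2022). By the criterion of Lehmann and Scheffé (1950), irreducibility says essentially that the measurement model, with $u$ as its parameter, has no nonconstant bounded minimum variance unbiased estimator; see also Bahadur (1957).

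**Theorem 3.5 (Identification with a general latent variable).** *Under Assumptions 1–3 and 5, $\theta_0$ is identified in each of the following two models.*

*(a) $\gamma\equiv1$, while $h$ and $e$ are unknown.*

*(b) $\gamma$, $h$ and $e$ are unknown, and some observed outcome $Y^*$, possibly $Y$ itself, satisfies Assumption 1 and two further conditions. First, for every bounded $f$,*
$$
E[f\{Y^*(1)\}-f\{Y^*(0)\}\mid C=1,U,Z,W]=\tau_f(U,W).
$$
*Second, if $g\in L_2(P_{U,W})$ satisfies $E(g\mid W)=0$ and $E(g\tau_f\mid W)=0$ for all such $f$, then $g=0$.*

**Example.** Under $Q$, let $U$ be standard normal and let the odds of compliance given $(U,Z)$ be $e^U$. Let $Z=(D,U+s_D\varepsilon)$ be a normal measurement with recorded precision, where $D$ is uniform on $\{1,2\}$, $0<s_1<s_2$, and $U,D,\varepsilon$ are independent. Let $W$ be a second such measurement. Assumption 5 then holds for *all* bounded $\log\gamma$, $\log h$ and $e$. Model (b) holds if $Y^*(a)=aU+\varepsilon^*$ with independent normal $\varepsilon^*$. Appendix C verifies these claims.

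### 3.3 Observational studies

**Corollary 3.6 (Invalid negative controls).** *Suppose that there is no instrument and $Y=Y(A)$. Fix $a$, and put $C=1\{A=a\}$ and $\Delta=Y(a)$. Then Theorems 3.2, 3.3 and 3.5 hold for $E\{Y(a)\}$ without Assumption 1. In Theorem 3.5(b), the contrast is replaced by $f(Y^*)$.*

Indeed, the proofs use Assumption 1 only to identify the law of $(C,Z,W)$ and conditional means given $(C=1,Z,W)$, and these are now observed directly. With a categorical confounder, the negative control exposure may therefore affect both outcomes, and the treatment may affect the negative control outcome.

## 4 Estimation and Inference

Take categorical proxies as in Theorem 3.3, and restore $X$, which may be continuous. Let $I$ be the vector of indicators of the cells of $(Z,W)$. Put $G=(AI,YI)$ and $m_r(x)=E(G\mid R=r,X=x)$, and define
$$
V=\big(I,\ m_1(X)-m_0(X)+\rho_0\{G-m_R(X)\}\big),\qquad \eta_0(x)=E(V\mid X=x).
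$$
By (1), $\eta_0(x)$ lists the conditional means of $I$, $CI$ and $C\Delta I$.

**Proposition 4.1 (Smooth identifying map).** *There are an open set $\mathcal G$ and a $C^2$ function $\Theta$ on $\mathcal G$, depending only on $(K,k_Z,k_W)$, with the following property. If Assumptions 1–3 hold with $K$ classes and the value of $(\alpha,\beta)$ at $x$ is outside a fixed Lebesgue-null set, then $\eta_0(x)\in\mathcal G$ and $E(\Delta\mid X=x)=\Theta\{\eta_0(x)\}$.*

The map $\Theta$ fits the odds model in (4) by least squares, solves (6) by least squares, and averages $\ell_1$ and (7).

We correct the plug-in bias using cross-fitting (Chernozhukov et al., 2018). Split the sample into a fixed number of equal folds. For each observation, estimate $\pi_0$, $m_0$, $m_1$ and $\eta_0$ from the other folds, and let $\widehat V_i$ be the resulting version of $V_i$. Set
$$
\widehat\psi_i=\Theta\{\widehat\eta(X_i)\}+\nabla\Theta\{\widehat\eta(X_i)\}^\top\{\widehat V_i-\widehat\eta(X_i)\},
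\qquad
\widehat\theta=\frac1n\sum_{i=1}^n\widehat\psi_i .
$$
Let $\psi_0$ be the same score at the true functions, and let $\widehat\sigma^2$ be the sample variance of the $\widehat\psi_i$.

## 5 Large Sample Theory

**Assumption 6 (Regularity and nuisance rates).**

(i) $Y$ is bounded, the conditions of Proposition 4.1 hold for almost every $x$, and $\eta_0(X)$ lies in a compact subset of $\mathcal G$. Outside a neighborhood of this subset, $\Theta$ is smoothly truncated to have compact support.

(ii) The nuisance estimators are uniformly bounded and have $L_2$ errors $o_p(n^{-1/4})$, and $\widehat\pi$ is bounded away from zero and one.

**Theorem 5.1 (Asymptotic normality).** *Under Assumption 6,*
$$
\sqrt n(\widehat\theta-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^n\{\psi_0(O_i)-\theta_0\}+o_p(1)\ \xrightarrow{d}\ N(0,\sigma^2),
$$
*where $\sigma^2=\operatorname{Var}\{\psi_0(O)\}$. Moreover, $\widehat\sigma^2\to\sigma^2$ in probability.*

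Hence $\widehat\theta\pm1.96\,\widehat\sigma/\sqrt n$ is an asymptotic 95% interval when $\sigma>0$.

## 6 Discussion

Exclusion restrictions on the proxies can be replaced by restrictions on interactions. With finitely many latent classes, this can be done for all three restrictions simultaneously, and the resulting model admits no further interaction term.

The replacement has costs. The restrictions depend on scale: they concern odds ratios in (2) and means in (3). The proxies must also be richer than in the standard theory, so our results do not cover two binary proxies and do not subsume the theorem of Yao and Yin (2026).

Some questions remain open. For continuous $U$, we have not shown that all three restrictions can be removed without an auxiliary outcome. Our inference requires categorical proxies and known $K$. We do not claim that it is efficient, and its variance may be large when the rank conditions nearly fail.

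## Appendix A: Finitely Many Latent Classes

We use three standard facts (Harris, 1992; Bochnak et al., 1998; van den Dries, 1998).

**(F1)** A projection of a constructible complex set is constructible (Chevalley's theorem). A constructible subset of $\mathbb C$ is finite or cofinite.

**(F2)** Sets defined from real polynomial inequalities by quantifiers are semialgebraic. If a semialgebraic set has fibers of dimension at most $b$ over a base of dimension at most $a$, then it and its projections have dimension at most $a+b$. A semialgebraic subset of $\mathbb R^N$ either has interior points or is null and of dimension below $N$.

**(F3)** The domain of a semialgebraic map can be partitioned into finitely many semialgebraic $C^3$ submanifolds on which the map is $C^3$. For a nonempty semialgebraic set $B$, $\dim(\overline B\setminus B)<\dim B$.

### A.1 Proof of Proposition 3.1

Because $\beta_W$ spans $\mathbb R^K$, the first two identities in (6) are equivalent to
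$$
\alpha_{z_01}=\sum_j\chi_j\alpha_{z_j1},\qquad \alpha_{z_00}=\sum_jq_j\alpha_{z_j1}.
$$
These have unique solutions. Every $\chi_j$ is nonzero, since otherwise $K$ of the $K+1$ vectors would be dependent.

By (4), $M_c(z,w)\ell_c(z,w)=\alpha_{zc}^\top\sigma_w+e(z)M_c(z,w)$. The left side of the third identity therefore equals
$$
\sum_j\chi_j\{e(z_j)-e(z_0)-d_j\}M_1(z_j,w).
$$
The functions $M_1(z_j,\cdot)$ are linearly independent, so $d_j=e(z_j)-e(z_0)$. Consequently,
$$
\sum_jq_jM_1(z_j,w)\{\ell_1(z_j,w)-d_j\}=\alpha_{z_00}^\top\sigma_w+e(z_0)M_0(z_0,w),
$$
which gives (7). A rescaling replaces $(\alpha_{zc},\beta_w,\sigma_w)$ by $(\varphi^cf_z\alpha_{zc},g_w\beta_w,g_w\sigma_w)$. This preserves the rank hypotheses and the expression for $\ell_c$, so the same proof applies. ∎

### A.2 Three algebraic lemmas

Fix a set $S$ of size $2K-1$. A *configuration* of dimension $d\le K$ is a family $\alpha=(\alpha_{zc})_{z\in S,\,c\in\{0,1\}}$ in $\mathbb R^d$, any $d$ members of which are linearly independent. For $T\subset S$ with $|T|=d$, define
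$$
r_z(x)=\frac{\alpha_{z1}^\top x}{\alpha_{z0}^\top x},\qquad
P_T(y)=\frac{\det[(y_z\alpha_{z0}-\alpha_{z1})_{z\in T}]}{\det[(\alpha_{z0})_{z\in T}]} .
$$
The polynomial $P_T$ is affine in each variable and has leading term $\prod_{z\in T}y_z$. Its coefficients of degree $d-1$ are nonzero, since each is, up to sign, a ratio of determinants of $d$ members of the family.

Say that $\alpha$ *attains* $y\in\mathbb R^S$ if some $x\ne0$ satisfies $\alpha_{z1}^\top x=y_z\alpha_{z0}^\top x$ for all $z$. This is equivalent to $P_T(y)=0$ for all $T$. Call a subset of $\mathbb R^K$ *thin* if it is a finite union of zero sets of nonzero forms of degree at most $K$. Primes refer to a second configuration.

**Lemma A.1.** *If $\alpha$ has dimension $K$, the rational functions $\prod_{z\in J}r_z$, for $J\subset S$ with $|J|\le K-1$, are linearly independent.*

*Proof.* Clearing denominators in a nontrivial relation gives
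$$
\sum_Ja_J\prod_{z\in J}\alpha_{z1}^\top x\prod_{z\in S\setminus J}\alpha_{z0}^\top x\equiv0 .
$$
Choose $J^*$ maximal under inclusion with $a_{J^*}\ne0$. No other member of the configuration lies in the span of $\{\alpha_{z0}:z\in J^*\}$. Hence some $x$ is orthogonal to these vectors and to no other member. At this $x$, the terms with $J\not\supset J^*$ vanish, while those with $J\supsetneq J^*$ have zero coefficients. The remaining term is nonzero, a contradiction. ∎

Let $\alpha$ have dimension $K$ and let $\alpha'$ have dimension $K'\le K$. Call a real $\varphi\ne0$ a *match* if $K'=K$ and $P'_T(\varphi y)\equiv\varphi^KP_T(y)$ for every $T$.

**Lemma A.2 (Rigidity of the scale).** *There is at most one match. There is also a thin set $N(\alpha,\alpha')$, containing the poles of $r$, such that if $x\notin N(\alpha,\alpha')$, $\varphi\neq0$, and $\alpha'$ attains $\varphi r(x)$, then $\varphi$ is a match.*

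*Proof.* Comparing a coefficient of degree $K-1$ proves uniqueness.

Let $\Phi$ be the set of $\varphi\in\mathbb C$ for which some nonzero complex vectors $x,x'$ satisfy
$$
(\alpha_{z1}'^\top x')(\alpha_{z0}^\top x)=\varphi\,(\alpha_{z0}'^\top x')(\alpha_{z1}^\top x)\qquad\text{for all }z\in S. \tag{8}
$$
We first show that $\Phi$ is finite. Any $K$ of the $\alpha_{zc}$ form a basis. By compactness, there is $\delta>0$ such that, for every complex unit vector $x$, at most $K-1$ of the numbers $|\alpha_{zc}^\top x|$ are below $\delta$. After decreasing $\delta$, the same holds for $\alpha'$, with $K'-1$ in place of $K-1$.

Normalize $x$ and $x'$ in (8). Since $|S|>(K-1)+(K'-1)$, there is a $z$ for which all four linear factors have modulus at least $\delta$. They are also bounded above, so $\Phi$ is bounded. By (F1), it is finite.

For each real nonzero $\varphi\in\Phi$ and each $T$ of size $K'$, the function
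$$
F_{\varphi,T}(x)=P'_T\{\varphi r(x)\}\prod_{z\in T}\alpha_{z0}^\top x
$$
is a form of degree $K'$. Let $N(\alpha,\alpha')$ consist of the poles of $r$ and the zeros of those $F_{\varphi,T}$ that are not identically zero. This set is thin.

Suppose that $x\notin N(\alpha,\alpha')$ and that $\alpha'$ attains $\varphi r(x)$. Then $\varphi\in\Phi$, and every $F_{\varphi,T}$ vanishes at $x$, hence identically. Thus $\varphi^{-K'}P'_T(\varphi y)$ vanishes on the range of $r$ and has leading term $\prod_{z\in T}y_z$. If $K'<K$, this contradicts Lemma A.1. If $K'=K$, its difference from $P_T$ has degree at most $K-1$ and vanishes on the range of $r$. By Lemma A.1, the difference is zero. ∎

**Lemma A.3 (Reconstruction).** *For each $\alpha$ of dimension $K$ there is a thin set $N(\alpha)$ with the following property. If $\alpha'$ has dimension $K$ and $P'_T=P_T$ for all $T$, there are constants $f_z\ne0$ such that, whenever $x\notin N(\alpha)$ and $r'(x')=r(x)$,*
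$$
\alpha_{zc}'^\top x'=f_z\,g\,\alpha_{zc}^\top x\qquad\text{for all }z,c,
$$
*for some $g\ne0$ depending on $(x,x')$.*

*Proof.* Take $J\subset S$ of size $K-1$ and $z\notin J$. The vectors $r_j(x)\alpha_{j0}-\alpha_{j1}$, $j\in J$, are orthogonal to $x$. Their determinant with a further vector $v$ therefore equals $\lambda_J(x)v^\top x$ for a scalar $\lambda_J(x)$. It follows that
$$
\frac{\partial P_{J\cup\{z\}}}{\partial y_z}\{r(x)\}
=\frac{\lambda_J(x)\,\alpha_{z0}^\top x}{\det[\alpha_{z0},(\alpha_{j0})_{j\in J}]} . \tag{9}
$$
Multiplying the left side by $\prod_{j\in J}\alpha_{j0}^\top x$ gives a form of degree $K-1$. At a nonzero $x$ orthogonal to all $\alpha_{j0}$, $j\in J$, this form equals $\prod_{j\in J}\alpha_{j1}^\top x\ne0$. Let $N(\alpha)$ consist of the zeros of these forms and the poles of $r$.

For $x\notin N(\alpha)$, the left side of (9) is nonzero and is the same for $(\alpha,x)$ and $(\alpha',x')$. Fix $z_0\in S$. For each $z\ne z_0$, choose $J$ avoiding both, which is possible because $2K-3\ge K-1$. Dividing (9) at $z$ by (9) at $z_0$ gives
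$$
\frac{\alpha_{z0}'^\top x'}{\alpha_{z_00}'^\top x'}=f_z\,\frac{\alpha_{z0}^\top x}{\alpha_{z_00}^\top x},
$$
where $f_z\ne0$ depends only on the configurations. With $f_{z_0}=1$, this is the claim for $c=0$. Multiplying by $r'_z(x')=r_z(x)$ gives the claim for $c=1$. ∎

### A.3 Proof of Theorem 3.2

Take two structures with the same observed law, labeled so that $K'\le K$. Their functions $o$ and $\ell_1$ agree almost everywhere. By positivity, $P_{Z,W}$ is equivalent to the product of its marginals. Hence, for almost every choice $S$ of $2K-1$ distinct values of $Z$, both $\alpha$ and $\alpha'$ restrict to configurations, and $o,\ell_1$ agree on $S$ for almost every $w$. Fix such an $S$.

Assumption 4(ii) implies that $\beta_W$ almost surely avoids any given thin set, since a form of lower degree divides a nonzero form of degree $K$. In particular, $\beta_W$ spans $\mathbb R^K$. By (4),
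$$
r'(\beta'_w)=\frac{h(w)}{h'(w)}\,r(\beta_w).
$$
Lemma A.2 shows that $K'=K$ and that $h/h'$ is almost surely equal to the unique match $\varphi$.

Divide every $\alpha'_{z1}$ by $\varphi$ and multiply $h'$ by $\varphi$. The structure is unchanged, and now $P'_T=P_T$ and $r'(\beta'_w)=r(\beta_w)$. Lemma A.3 gives $M'_c(z,w)=f_zg_wM_c(z,w)$ on $S$. By Proposition 3.1, both $\ell_0$ and $\ell'_0$ are obtained on $S$ by applying (6)–(7) to $(M'_0,M'_1,\ell_1)$. They are therefore equal.

Every value of $Z$ can be completed to a tuple of $2K-1$ distinct values with positive probability. Thus $\ell_0=\ell'_0$ almost everywhere, and $\theta_0=\theta'_0$. ∎

### A.4 Proof of Theorem 3.3

We use a dimension count in the spirit of Sontag (2002). There are finitely many sets $S$ of $2K-1$ levels, so it suffices to treat one. Fix $\alpha$.

A competing configuration $\alpha'$ may be changed in three ways: by a common invertible linear map, by scaling each pair $(\alpha'_{z0},\alpha'_{z1})$, and by scaling all the $\alpha'_{z1}$ together. The first two leave $P'_T$ unchanged. The third multiplies all attained vectors, and any match, by a common constant.

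Using these operations, make $K+1$ of the vectors $\alpha'_{z0}$ equal to the standard basis and the vector of ones. Also make the first coordinate equal to one in the other $K-2$ vectors $\alpha'_{z0}$ and in one vector $\alpha'_{z1}$. These coordinates are nonzero by the definition of a configuration. The normalized configurations form a semialgebraic set of dimension at most
$$
2K(2K-1)-(K^2+K)-(K-1)=3K^2-4K+1<k_W .
$$

Consider the pairs $(\alpha',\beta)$ such that $\alpha'$ is normalized, has no match, and attains a nonzero multiple of $r(\beta_w)$ for every $w$. This set is semialgebraic. By Lemma A.2, its fiber over $\alpha'$ lies in $N(\alpha,\alpha')^{k_W}$, which has dimension at most $k_W(K-1)$. By (F2), its projection to $\beta$ has dimension below $k_WK$ and is null.

Exclude this projection. Also exclude the null set on which the $\beta_w$ fail to span $\mathbb R^K$ or some $\beta_w$ lies in $N(\alpha,\alpha)\cup N(\alpha)$.

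For any remaining $\beta$, every competing structure has a match. Rescale it as in Section A.3, so that $P'_T=P_T$. Then $\alpha$ and $\alpha'$ attain the same vectors. By (4), $r'(\beta'_w)=\varphi_wr(\beta_w)$ for some $\varphi_w\ne0$, and this vector is attained by $\alpha$. Lemma A.2, applied to $(\alpha,\alpha)$, gives $\varphi_w=1$. Lemma A.3 and Proposition 3.1 complete the proof. ∎

## Appendix B: Maximality

**Proof of Proposition 3.4.** Take $K=2$, $A(0)=0$ and $Y(0)=0$. Given $U$, let $Z,W,C,Y(1)$ be independent. Let $C$ and $Y(1)$ be Bernoulli with means $c_U,\tau_U\in(0,1)$, where $c_1\ne c_2$ and $\tau_1\ne\tau_2$. Give $Z$ three levels satisfying Assumption 4(i), and take $\beta_w=(1,\tfrac12+w)$ on $[0,1]$. Assumptions 1–4 hold with an independently randomized instrument.

Keep $A(0)=Y(0)=0$ and keep $Y(1)$ binary. The observed law is then determined by $\ell_1$ and the law of $(C,Z,W)$. Each change below preserves both and is valid for small $\epsilon>0$.

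1. *A factor in $(u,z,w)$.* Move each unit of class 1 to class 2 independently with probability $\epsilon P(U=2\mid Z,W)/P(U=1\mid Z,W)$. At every $(z,w)$, the new class 2 mixes the old classes in the ratio $\epsilon:1$. Assign its compliers and its noncompliers the mean effect $(\epsilon c_1\tau_1+c_2\tau_2)/(\epsilon c_1+c_2)$. The former mean effect of its noncompliers has $1-c_u$ in place of $c_u$, and is different.

2. *A factor in $(u,c,w)$.* For noncompliers only, replace $\alpha_{z0}=(a_1,a_2)$ by $(a_1-\epsilon a_2,a_2)$, and $\beta_w=(b_1,b_2)$ by $(b_1,b_2+\epsilon b_1)$. The inner product is unchanged, while the share of class 2 among noncompliers increases.

3. *A factor in $(z,c,w)$.* Multiply $\alpha(2,z,0)$ by $1+\epsilon$, and use the new factor to restore the law of $(C,Z,W)$. Again the share of class 2 among noncompliers increases.

4. *A summand in $C$.* Add $\epsilon(1-C)$ to the mean effect.

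5. *A summand in $(Z,W)$.* Add $\epsilon[1\{U=2\}-P(U=2\mid C=1,Z,W)]$. Its conditional mean among noncompliers has a constant nonzero sign, because $c_1\ne c_2$.

6. *A summand in $(U,Z)$.* Add $\epsilon\beta(2,W)/\beta(1,W)$ in class 1 and $-\epsilon\alpha(1,Z,1)/\alpha(2,Z,1)$ in class 2. Then $M_1\ell_1$ is unchanged, while $M_0\ell_0$ changes by
$$
\epsilon\,\alpha(1,z,0)\beta(2,w)\left\{1-\frac{c_1(1-c_2)}{c_2(1-c_1)}\right\},
$$
which has a constant nonzero sign.

In every case the mean effect among noncompliers changes, and hence so does $\theta_0$. ∎

## Appendix C: General Latent Variables

### C.1 Proof of Theorem 3.5

Take two structures in the same model with the same observed law. We use two preliminary observations.

First, $Q_{U,W}$ is equivalent to the product of its marginals, and $W\perp\!\!\!\perp(Z,C)\mid U$ under $Q$. By Fubini's theorem,
$$
E_Q\{F(Z,C,W)\mid U,W\}=0\iff E_Q\{F(Z,C,w)\mid U\}=0\ \text{ for almost every }w. \tag{10}
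$$

Second, a factor $b_1(z)b_2(w)\varphi^c$ that is bounded away from zero and infinity may be moved from $\gamma h^c$ into $Q$. This preserves conditional independence. It preserves completeness, because the function $g(U)$ in Assumption 5(i) is multiplied by a bounded positive function of $U$. It replaces $\mathcal K,\mathcal L$ by $b_1^{-1}\mathcal K,b_2^{-1}\mathcal L$, which are again irreducible.

**Step 1: the factor $\gamma$.** In model (a) there is nothing to prove. In model (b), the set
$$
\mathcal N=\{v\in L_2(P_{Z,W}):E(\rho_0Av\mid W)=0,\ E\{\rho_0f(Y^*)v\mid W\}=0\text{ for all bounded }f\}
$$
is common to both structures. Put $g=E(Cv\mid U,W)$. By the argument for (1), the two conditional means equal $E(g\mid W)$ and $E(g\tau_f\mid W)$. Hence
$$
\mathcal N=\{v:E(Cv\mid U,W)=0\}=\{v:E_Q(C\gamma v\mid U,W)=0\}.
$$
Let $b=\gamma'/\gamma$. If $k\in\mathcal K$, then $k/\gamma\in\mathcal N$. Applying (10) in the second structure gives $b(\cdot,w)k\in\mathcal K'$ for almost every $w$.

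Since $b$ is bounded, $\mathcal K$ is separable and $\mathcal K'$ is closed, $b(\cdot,w)\mathcal K\subset\mathcal K'$ outside a single null set. By symmetry, $b(\cdot,w)^{-1}\mathcal K'\subset\mathcal K$ for almost every $w$. Fix such a value $w_0$. Then $b(\cdot,w)/b(\cdot,w_0)$ multiplies $\mathcal K$ into itself, so it is constant in $z$. Thus $b=b_1(z)b_2(w)$, and by the second observation we may take $\gamma'=\gamma$.

**Step 2: the factor $h$.** The measure $\gamma^{-1}dP$ on $(Z,W,C)$ is now common to both structures. It equals $dQ$ on $\{C=0\}$ and $h\,dQ$ on $\{C=1\}$. By conditional independence and completeness,
$$
\mathcal L=\{l:E_Q[(1-C)l(W)\mid Z]=0\},\qquad
h^{-1}\mathcal L=\{l:E_Q[Ch(W)l(W)\mid Z]=0\}.
$$
Both spaces are determined by the common measure. Therefore $\mathcal L'=\mathcal L$ and $(h'/h)\mathcal L=\mathcal L$, so $h'/h$ is constant. We may take $h'=h$, after which $Q$ and $Q'$ agree on $(Z,W,C)$.

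**Step 3: the direct effect $e$.** Completeness gives $\mathcal K=\{k:E_Q[Ck(Z)\mid W]=0\}=\mathcal K'$. Since $dP/dQ$ depends only on $(Z,W,C)$,
$$
\ell_1(Z,W)-e(Z)=E_Q\{\tau(U,W)\mid C=1,Z,W\}.
$$
For $k\in\mathcal K$, it follows that
$$
E_Q\{Ck(\ell_1-e)\mid W\}=E_Q\{\tau\,E_Q(Ck\mid U)\mid W\}=0 .
$$
The same identity holds for $e'$. Subtracting gives $(e-e')k\in\mathcal K$, so $e-e'$ is constant.

**Step 4: the ATE.** Let $q$ be a bridge for the first structure, and put
$$
F_w(Z,C)=\gamma(Z,w)h(w)^C\{Cq(Z,w)-1\}.
$$
By (10), the bridge equation says that $E_Q(F_w\mid U)=0$ for almost every $w$. By conditional independence and completeness, this is equivalent to $E_Q(F_w\mid W)=0$. The latter involves only the common measure on $(Z,W,C)$, so $q$ is also a bridge for the second structure.

In either structure, (3) and the bridge equation give
$$
\theta_0=E\{e(Z)\}+E\big[Cq(Z,W)\{\ell_1(Z,W)-e(Z)\}\big].
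$$
Since $E(Cq)=1$, adding a constant to $e$ does not change this expression. Hence $\theta_0=\theta'_0$. ∎

### C.2 Verification of the example

Convolution with a normal density is injective on finite signed measures. This gives Assumption 5(i) and the completeness condition for $Y^*$.

Write $Z=(D,Z_1)$, and let $\phi$ be the $N(0,s_2^2-s_1^2)$ density. For bounded $g$, the function with $k(1,\cdot)=g*\phi$ and $k(2,\cdot)=-g$ belongs to $\mathcal K$. If a bounded $b$ multiplies $\mathcal K$ into itself, injectivity gives
$$
\int\{b(1,v)-b(2,y)\}g(y)\phi(v-y)\,dy=0\qquad\text{for almost every }v .
$$
Let $g$ range over indicators of intervals with rational endpoints. Since $\phi>0$, we obtain $b(1,v)=b(2,y)$ for almost every $(v,y)$, so $b$ is constant. The same argument applies to $\mathcal L$.

Finally, set
$$
q(Z,w)=1+e^{-Z_1-s_D^2/2}\,\frac{\gamma\{(D,Z_1+s_D^2),w\}}{h(w)\gamma(Z,w)} .
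$$
Completing the square gives $h(w)E_Q\{\gamma(Z,w)(q-1)\mid U\}=e^{-U}E_Q\{\gamma(Z,w)\mid U\}$. Because the odds of compliance are $e^U$, this is $E_Q(F_w\mid U)=0$. The integrability conditions follow from $|q-1|\le\text{const}\cdot e^{-Z_1}$. ∎

## Appendix D: Large Sample Theory

### D.1 Proof of Proposition 4.1

Fix a set $S$ of $2K-1$ levels, a level $z_1\in S$, and a level $w_1$. Let $\Omega$ be the set of positive $(\alpha,\beta)$ that satisfy Assumption 4(i) and are not excluded in Section A.4. It is semialgebraic, and its complement in the positive orthant is null by Fubini's theorem.

The array $\bar o=\{o(z,w)/o(z_1,w)\}_{z\in S,w}$ is a rational function of $(\alpha,\beta)$ alone. Let $\bar M$ be the unique rescaling (5) for which $M_0=1$ in row $z_1$ and column $w_1$, and $M_1(z_1,w_1)=1$. Section A.4 shows that two points of $\Omega$ with the same $\bar o$ have the same $\bar M$. Thus $\bar M=H(\bar o)$ for a semialgebraic map $H$ on $\mathcal O=\bar o(\Omega)$.

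Apply (F3), keep the pieces of maximal dimension, and remove from each the closures of the other pieces. This gives a $C^3$ submanifold $\mathcal O^\circ$ on which $H$ is $C^3$, with $\dim(\mathcal O\setminus\mathcal O^\circ)<\dim\mathcal O$.

The preimage of $\mathcal O\setminus\mathcal O^\circ$ is null. Otherwise it would contain an open set, on which the derivative of $\bar o$ has rank below $\dim\mathcal O$. By analyticity the same bound would hold everywhere, contradicting the dimension of $\mathcal O$.

Nearest-point projection onto $\mathcal O^\circ$ is $C^2$ on an open neighborhood of $\mathcal O^\circ$, so it extends $H$ to that neighborhood. Both $\bar o$ and $\ell_1$ are smooth functions of $\eta$ near its true value. So are the least squares solutions of (6), because their Gram matrices are nonsingular by Section A.1. Formula (7) therefore makes $\ell_0$ a $C^2$ function of $\eta$.

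Choose one set $S$ containing each level of $Z$. Let $\Theta$ be the resulting average $E\{\ell_C(Z,W)\}$, and let $\mathcal G$ be the open set on which all these operations are defined. ∎

### D.2 Proof of Theorem 5.1

We have $E(\psi_0)=E[\Theta\{\eta_0(X)\}]=\theta_0$. Condition on the training sample for one fold. The first block of $E(\widehat V-V\mid X)$ is zero, and the remaining block is
$$
(\pi_0-\widehat\pi)\left\{\frac{m_1-\widehat m_1}{\widehat\pi}+\frac{m_0-\widehat m_0}{1-\widehat\pi}\right\}.
$$
Moreover,
$$
E(\widehat\psi)-\theta_0
=E\big[\Theta(\widehat\eta)+\nabla\Theta(\widehat\eta)^\top(\eta_0-\widehat\eta)-\Theta(\eta_0)\big]
+E\big[\nabla\Theta(\widehat\eta)^\top(\widehat V-V)\big].
$$
The truncated $\Theta$ has bounded first and second derivatives. Taylor's theorem and the Cauchy–Schwarz inequality bound this bias by a constant times
$$
\|\widehat\eta-\eta_0\|_2^2+\|\widehat\pi-\pi_0\|_2\sum_{r=0}^1\|\widehat m_r-m_r\|_2=o_p(n^{-1/2}).
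$$
Boundedness also gives $\|\widehat\psi-\psi_0\|_2=o_p(1)$. By the conditional Chebyshev inequality, the centered fold average of $\widehat\psi-\psi_0$ is $o_p(n^{-1/2})$. Summing over folds proves the expansion, and the central limit theorem gives the limit.

The conditional Markov inequality gives $n^{-1}\sum_i\{\widehat\psi_i-\psi_0(O_i)\}^2=o_p(1)$. Together with the law of large numbers, this implies $\widehat\sigma^2\to\sigma^2$ in probability. ∎
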